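\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{coro}{Corollary}

\title{Critical regularity and the turning threshold\\ for gravity Stokes interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a horizontally periodic interface between two Stokes fluids under gravity, without surface tension and with the heavier fluid below. We prove that the flat state is asymptotically stable in a scale invariant class of curves, which contains all small $H^{3/2}$ graphs and imposes no bound on the slope. For graphs with small Zygmund seminorm we find the exact threshold for turning, which is $\norm{h_0'}_{L^\infty}^2+\frac{4\log 2}{\pi}\norm{h_0}_{\dot H^{3/2}}^2=1$. Below it the interface is a graph forever, and $H^s$ data decay in $L^2$ at the optimal rate $t^{-s}$ for every $s\ge 3/2$. Above it we construct smooth graphs that turn over. In particular, all small $H^s$ graphs remain graphs if and only if $s>3/2$. The previous Sobolev stability theorem required smallness in $H^3$ and gave the rates $t^{-m}$, $m<2$.
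\end{abstract}

{\small\tableofcontents}

\section{Introduction}

When a very viscous fluid rests on a heavier one, gravity flattens the interface between them. Short waves are the slowest to disappear, so the long time behavior is decided by the fine structure of the initial interface. The aim of this paper is to find out how much fine structure the flat state can tolerate.

By an \emph{interface} we mean a simple continuous curve $\Gamma=z(\RR)$ with $z(\alpha+2\pi)=z(\alpha)+(2\pi,0)$. It separates an upper open region $\Omega^+$ from a lower one $\Omega^-=\Omega$. We identify periodic objects on $\RR^2$ with objects on $\TT\times\RR$. The density $\rho$ equals a constant $\rho^\pm$ in $\Omega^\pm(t)$, gravity and both viscosities equal one, and
\begin{equation}\label{stokes}
-\Delta u+\nabla p=-\rho e_2,\qquad \nabla\cdot u=0,\qquad \partial_t\rho+u\cdot\nabla\rho=0,
\end{equation}
with $u\to0$ as $|x_2|\to\infty$. We work in the Rayleigh--Taylor (RT) stable regime $\rho^->\rho^+$. After rescaling time and translating vertically, we assume that
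\[
\rho^--\rho^+=4,\qquad \int_{\TT\times\RR}\sigma\,dx=0,\quad\text{where }\sigma=\one_\Omega-\one_{\{x_2<0\}}.
\]
The second condition is conserved. For a graph $x_2=h(x_1,t)$ it says that $h$ has zero mean. The linearized equation is $h_t=-\Lambda^{-1}h$, with $\Lambda=(-\partial_x^2)^{1/2}$. The scaling of the problem is $h\mapsto\lambda^{-1}h(\lambda x,t/\lambda)$, so $\dot W^{1,\infty}$ and $\dot H^{3/2}$ are critical spaces.

The closest earlier work is that of Gancedo, Granero-Belinch\'on \& Salguero \cite{GGS1}. They computed the periodic Stokeslet, derived a contour equation and proved that small $H^3$ graphs satisfy
\begin{equation}\label{old}
(1+t)^m\norm{h(t)}_{L^2}+\norm{h(t)}_{H^3}\le C\norm{h_0}_{H^3},\qquad 3/2<m<2 .
\end{equation}
They also treated small analytic data, and they expected that $H^3$ is not optimal. In \cite{GGS2} the same authors showed that $C^{1,\gamma}$ curves of any size stay regular for all time. More recently, Gancedo, Granero-Belinch\'on, Hu, Salguero \& Yao \cite{GGHSY} proved growth of the length or the curvature in the unstable regime. They also proved turning in the stable regime, starting from curves with a vertical tangent, in the spirit of \cite{CCFGL}. To our knowledge, \eqref{old} has remained the best Sobolev stability result.

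With surface tension the problem is parabolic, and B\"ohme \& Matioc \cite{BM1,BM2} developed its theory in the subcritical spaces $H^s$, $s>3/2$. For general densities, \eqref{stokes} is the transport-Stokes system, whose well-posedness is studied in \cite{Hofer,Mecherbet,Leblond,Grayer}. The stability of smooth stratifications in a channel is due to Dalibard, Guillod \& Leblond \cite{DGL} and Park \cite{Park}. Their results do not cover density jumps.

The Muskat problem has the same critical spaces. There, slopes smaller than one obey a maximum principle \cite{CCGS}, and small $\dot H^{3/2}$ data give global solutions \cite{CL,AN}. Those results rest on parabolicity, which is absent here. Indeed, we will see that in the Stokes problem an arbitrarily small slope can become infinite.

\section{Main results and methodology}

We measure an interface by its flatness, as in the work of Reifenberg \cite{Reifenberg} and Jones \cite{Jones}. Let $x\in\Gamma$, $|n|=1$ and $\delta\ge0$. We say that $\Gamma$ is \emph{$(n,\delta)$-flat} in the open ball $B_r(x)\subset\RR^2$ if
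\[
B_r(x)\cap\{y:\pm(y-x)\cdot n>\delta r\}\subset\Omega^\pm .
\]
Let $\beta(r)$ be the least $\delta$ such that, for each $x\in\Gamma$, this holds with some $n$. Set
\[
[\Gamma]=\Big(\int_0^\infty\beta(r)^2\,\frac{dr}r\Big)^{1/2},\qquad [\Gamma]_\infty=\sup_{r>0}\beta(r),\qquad H=\max_{x\in\Gamma}|x_2| .
\]
Square Dini conditions of this type were used by Toro \cite{Toro} to construct bi-Lipschitz parametrizations. For the graph of $h$ we have (see Lemma \ref{geo})
\[
[\Gamma]_\infty\lesssim[\Gamma]\lesssim\norm{h}_{\dot B^1_{\infty,2}}\lesssim\norm{h}_{\dot H^{3/2}},\qquad [\Gamma]_\infty\le\norm{h'}_{L^\infty}.
\]
When the slope is at most one, $[\Gamma]_\infty$ is comparable to the Zygmund seminorm $\norm{h}_{\dot B^1_{\infty,\infty}}$. Our normalization is $\norm{h}_{\dot H^s}^2=\int_{-\pi}^\pi|\Lambda^sh|^2dx$.

Each interface $\Gamma_0$ has a unique global evolution $\Gamma(t)=X_t(\Gamma_0)$, where $X_t$ is the flow of $u$ (Lemma \ref{flow}). In the first theorem $\Gamma_0$ need not be a graph.

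\begin{theo}[Stability at critical regularity]\label{T1}
There are absolute constants $\eps_0,C>0$ such that, if $[\Gamma_0]\le\eps_0$, then for all $t\ge0$
\begin{equation}\label{relax}
[\Gamma(t)]+(1+t)H(t)\le C[\Gamma_0],\qquad \lim_{t\to\infty}\big([\Gamma(t)]+tH(t)\big)=0,
\end{equation}
and $|\nabla X_t|\le1+C[\Gamma_0]^2$ on $\Gamma_0$. If in addition $\Gamma_0$ is the graph of $h_0$, with $\norm{h_0'}_{L^\infty}\le\kappa<1$ and $[\Gamma_0]\le\eps_0(\kappa)$, then $\Gamma(t)$ is always a graph and $\norm{h_x(t)}_{L^\infty}\le C(\kappa)\norm{h_0'}_{L^\infty}$.
\end{theo}

In the second theorem neither the slope nor the $\dot H^{3/2}$ norm has to be small. Put
\[
c_*=\frac{4\log2}{\pi}.
\]

\begin{theo}[Exact threshold for turning]\label{T2}
Let $\kappa,\mu>0$, and consider graphs satisfying
\begin{equation}\label{class}
\norm{h_0'}_{L^\infty}\le\kappa,\qquad\norm{h_0}_{\dot H^{3/2}}\le\mu,\qquad[\Gamma_0]_\infty\le\eps .
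\end{equation}
\begin{itemize}
\item[(i)] If $\kappa^2+c_*\mu^2<1$, there are $\eps,C>0$, depending only on $\kappa$ and $\mu$, such that \eqref{class} implies that $\Gamma(t)$ is a graph for all $t\ge0$, that $\norm{h_x(t)}_{L^\infty}\le C\norm{h_0'}_{L^\infty}$, and that \eqref{relax} holds.
\item[(ii)] If $\kappa^2+c_*\mu^2>1$, then for every $\eps>0$ there is $h_0\in C^\infty(\TT)$ satisfying \eqref{class} such that $\Gamma(t)$ is not a graph at some time $t>0$.
\end{itemize}
\end{theo}

Below the threshold, Sobolev norms of any size stay bounded and give the linear rate of decay.

\begin{theo}[Optimal decay of Sobolev solutions]\label{T3}
The number $\eps$ in Theorem \ref{T2}(i) can be chosen so that the following also holds. If $h_0\in H^s(\TT)$ for some $s\ge3/2$, then $h\in C([0,\infty);H^s)$ and
\begin{equation}\label{new}
(1+t)^s\norm{h(t)}_{L^2}+\norm{h(t)}_{H^s}\le Ce^{C\norm{h_0}_{H^s}}\norm{h_0}_{H^s},\qquad C=C(s,\kappa,\mu).
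\end{equation}
The rate is optimal: for each integer $k\ge1$ there are nonzero smooth data, arbitrarily small in $H^s$, with $\norm{h(k)}_{L^2}\ge c(s)k^{-s}\norm{h_0}_{H^s}$.
\end{theo}

Together, these theorems identify the optimal regularity in \eqref{old}.

\begin{coro}
If $s>3/2$, all sufficiently small $H^s$ graphs remain graphs and satisfy \eqref{new}. If $s\le3/2$, there are smooth graphs, arbitrarily small in $H^s$, that turn over. Likewise, smallness in $W^{1,\infty}\cap B^1_{\infty,q}$ prevents turning if and only if $q\le2$.
\end{coro}

The positive statements follow from Theorems \ref{T3} and \ref{T1}. For $s\le 3/2$, use Theorem \ref{T2}(ii) with $\kappa=1$ and $\mu\to0$. For $q>2$, use it with $c_*\mu^2=1$ and $\kappa\to0$, and note that $\norm{h_0}_{\dot B^1_{\infty,q}}\lesssim\kappa^{1-2/q}\mu^{2/q}$. We make no claim about the borderline $\kappa^2+c_*\mu^2=1$, or about the long time behavior when $[\Gamma_0]_\infty$ is large.

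The proofs follow the interface one scale at a time. At time $t$, the scales much larger than $1/t$ have been damped. We see this in an Eulerian equation for the mass of each vertical column (Section \ref{s:linear}). The scales much smaller than $1/t$ have only been deformed by the matrix $\nabla X_t$. These two facts close the estimates as long as $\nabla X_t$ is bounded on $\Gamma_0$ (Section \ref{s:curves}).

The growth of $\nabla X_t$ is governed by the symmetric part of $\nabla u$. On the interface this part is \emph{quadratic} in the amplitude, which explains the square in $[\Gamma]$. To leading order it is a horizontal compression, and it steepens the waves that are still waiting to be damped. In Section \ref{s:threshold} we compute this feedback and obtain $c_*$. Section \ref{s:sobolev} contains the Sobolev estimates.

\section{The velocity field of a rough interface}

We write $\norm{\cdot}_p$ for the $L^p$ norm, $|\cdot|_\gamma$ for the H\"older seminorm and $|A|$ for the operator norm of a matrix. Recall that $|A^{-1}|=|A|$ for $2\times2$ matrices of determinant one.

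For a function on $\RR$ put $\phi_\lambda=\lambda\phi(\lambda\,\cdot)$. Fix an even Schwartz function $\chi$ such that $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $(-2,2)$. Let $\hat\varphi(\xi)=\hat\chi(\xi)-\hat\chi(2\xi)$ and $P_\lambda f=\varphi_\lambda*f$. From now on $\lambda\in\{1,2,4,\dots\}$. If $f$ is periodic with zero mean, then $\sum_{\lambda'\le\lambda}P_{\lambda'}f=\chi_\lambda*f$.

\subsection{The flow}

The periodic Stokeslet of \cite[Section 3]{GGS1} gives $u=G*\one_\Omega$ on $\TT\times\RR$, where
\begin{equation}\label{G}
G=\frac{\mathcal L\,e_2-y_2\nabla\mathcal L}{2\pi},\qquad
\mathcal L(y)=\log(2\cosh y_2-2\cos y_1)=|y_2|-\sum_{k\ne0}\frac{e^{-|ky_2|}}{|k|}e^{iky_1}.
\end{equation}
The kernel $G$ is divergence free, decays exponentially and has zero mean on horizontal lines. Hence any bounded function of $y_2$ may be subtracted from $\one_\Omega$.

On $\RR^2$, the map $\one_\Omega\mapsto u$ has symbol $4\xi_1(\xi_2,-\xi_1)/|\xi|^4$, and the spectrum of $u$ lies in $\{|\xi_1|\ge1\}$. Cutting the symbol with $\hat\varphi(|\xi|/\lambda)$ we get
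\begin{equation}\label{LP}
u=\sum_\lambda u^\lambda,\qquad u^\lambda(x)=\int_{\RR^2}\mathcal K(\lambda(x-y))\one_\Omega(y)\,dy .
\end{equation}
Here $\mathcal K$ is the $x_1$-derivative of a Schwartz function with spectrum in $\{1/2\le|\xi|\le2\}$.

The next lemma is the usual Lagrangian construction (compare \cite{Hofer,Leblond,GGS2}).

\begin{lem}\label{flow}
For each interface $\Gamma_0$ there is a unique global area preserving flow $X_t$ with velocity $u(t)=G*\one_{X_t(\Omega_0)}$. For all $\gamma<1$, $u$ is bounded and continuous in time with values in $C^{1,\gamma}$. If $|\Omega_0^n\triangle\Omega_0|\to0$ in $\TT\times\RR$, then $\nabla X^n_t\to\nabla X_t$ uniformly on bounded time intervals.
\end{lem}

\begin{proof}
By \eqref{LP}, $\norm{\nabla^ju^\lambda}_\infty\le C_j\lambda^{j-2}$. So $\norm u_{C^{1,\gamma}}\le C_\gamma$, whatever the set $\Omega$ is. Let $\Theta(y)=e^{-|y_2|/2}/|y|$ for $|y_1|\le\pi$. From $|G|+|\nabla G|\le C\Theta$ we obtain $|G(y)-G(y')|\le C|y-y'|(\Theta(y)+\Theta(y'))$. Since $\Theta\in L^1$ and $G\in L^2$, area preserving homeomorphisms $X,X'$ satisfy
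\[
\norm{G*\one_{X(\Omega)}-G*\one_{X'(\Omega')}}_\infty\le C\norm{X-X'}_\infty+C|\Omega\triangle\Omega'|^{1/2}.
\]
Thus the map sending $X$ to the flow of $G*\one_{X_t(\Omega_0)}$ is a contraction in the uniform distance, on a time interval of absolute length. This gives global existence and uniqueness. By Gr\"onwall's lemma $u^n\to u$ uniformly. By interpolation the convergence holds in $C^1$, and the last claim follows.
\end{proof}

The contour equation of \cite{GGS1} is $z_t=u(z,t)$ with this same velocity, so its solutions agree with ours.

\subsection{Flatness}

Let $\omega(r)$ be the least number such that $\Gamma$ is $(e_2,\omega(r)/r)$-flat in $B_r(x)$ for every $x\in\Gamma$. The functions $r\beta(r)$ and $\omega(r)$ are nondecreasing, and
\[
\beta(r)\le1,\qquad r\beta(r)\le\omega(r)\le2H,\qquad \beta(r)^2\le C\int_r^{2r}\beta(r')^2\frac{dr'}{r'} .
\]
We also use the \emph{column mass} $m(x_1)=\int_\RR\sigma(x_1,x_2)\,dx_2$. It has zero mean, and $m=h$ for a graph.

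\begin{lem}\label{geo}
The following statements hold with absolute constants.
\begin{itemize}
\item[(a)] If $r\le R$, then $\omega(r)\le Cr\big(H/R+\sum_{k\ge0,\ 2^kr\le2R}\beta(2^kr)\big)$.
\item[(b)] If $x\in\Gamma$, $r\ge100H$ and $|y|\le r/2$, then $|m(x_1+y)+m(x_1-y)-2x_2|\le4r\beta(r)$.
\item[(c)] If $\beta(20)$ is small enough, then $H\le C\beta(20)$.
\item[(d)] For a graph let $\omega_2(r)=\sup_{x,\,|y|\le r}|h(x+y)+h(x-y)-2h(x)|$. Then $r\beta(r)\le2\omega_2(r)$. If $\norm{h'}_\infty\le1$, then also $\omega_2(r/2)\le Cr\beta(r)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\Gamma$ is both $(n,\delta)$-flat and $(n',\delta)$-flat in $B_r(x)$. Testing at points $x+r'(n-n')/|n-n'|$ with $r'\uparrow r$ gives $|n-n'|\le2\delta$. Apply this to consecutive radii $2^kr$, and compare the last normal with $e_2$. This proves (a).

In (b), the same observation gives $|n-e_2|\le1/25$ for the normal in $B_r(x)$. Let $\ell$ be the affine function whose graph passes through $x$ with normal $n$. The segment $\{x_1+y\}\times[x_2-r/2,x_2+r/2]$ lies in the ball and crosses the strip $\RR\times[-H,H]$. So the vertical line that contains it is in $\Omega^-$ below height $\ell-2r\beta(r)$, and in $\Omega^+$ above height $\ell+2r\beta(r)$. Hence $|m-\ell|\le2r\beta(r)$ at $x_1\pm y$.

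For (c), let $\delta=\beta(20)$ and take $x\in\Gamma$ with $x_2=0$. Since $x+2\pi e_1\in\Gamma$, the normal in $B_{20}(x)$ has $|n_1|\le C\delta$. By periodicity $\Gamma$ misses $\{C\delta<|y_2|<1\}$, and $\Gamma$ is connected.

For (d), subtract from $h$ its affine interpolant at $x\pm r$. Take the second difference that is centered at a point of largest deviation and reaches the nearest endpoint. It shows that the deviation is at most $\omega_2(r)$, which gives the first inequality. Now let $\norm{h'}_\infty\le1$. The second inequality is trivial if $\beta(r)>1/10$. Otherwise, the points of the graph above $x\pm y$, $|y|\le r/2$, lie in the ball of radius $r$ about $(x,h(x))$. Flatness then gives $|n_1|\le|n_2|+1/5$ and $|n_2|\,|h(x+y)+h(x-y)-2h(x)|\le2r\beta(r)$.
\end{proof}

\subsection{The gradient and the strain}

Let $D=\frac12(\nabla u+\nabla u^T)$, $Z=\diag(-1,1)$ and
\[
\EE[f](x)=\frac1{2\pi}\int_\RR\frac{(f(x+y)-f(x))^2}{y^2}\,dy .
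\]

\begin{lem}\label{vel}
Let $W=\sup_r r^{-3/4}\omega(r)$. Then
\begin{gather}
\norm{\nabla u^\lambda}_\infty\le CW\lambda^{-3/4},\qquad\text{and hence}\qquad \norm{\nabla u}_\infty+|\nabla u|_{3/4}\le CW,\label{high}\\
\norm{\nabla u^\lambda}_\infty\le C\norm{\chi_{2\lambda}*m}_\infty+C\lambda H^2,\label{low}\\
|D(x)|\le C\int_0^\infty\frac{\omega(r)^2}{r^2}\,dr\qquad\text{for }x\in\Gamma.\label{strain}
\end{gather}
If $\Gamma$ is a Lipschitz graph, then
\begin{equation}\label{straingraph}
|D(x,h(x))-\EE[h](x)Z|\le C\int_\RR\Big|\frac{h(x+y)-h(x)}{y}\Big|^3dy .
\end{equation}
\end{lem}

\begin{proof}
In any ball of radius $r$, the function $\one_\Omega$ agrees with a function of $y_2$ outside a set of area $Cr\omega(2r)$. This is trivial if the ball misses $\Gamma$, and otherwise it follows from the definition of $\omega$. By a partition of unity, $\nabla\mathcal K=\sum_{k\ge0}\partial_1\mathcal K_k$, with $\mathcal K_k$ supported in $B_{2^k}(0)$ and $|\partial_1\mathcal K_k|\le C2^{-3k}$. Each term annihilates functions of $y_2$. Therefore $\norm{\nabla u^\lambda}_\infty\le C\sum_k2^{-2k}\omega(2^{k+1}/\lambda)$, which is \eqref{high}.

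For \eqref{low}, write $\nabla u^\lambda(x)=\lambda\int\nabla\mathcal K(\lambda(x-y))\sigma(y)dy$ and set $y_2=0$ in the kernel. The error is at most $C\lambda H^2$. What is left is the convolution of $m$ with a kernel of bounded $L^1$ norm and spectrum in $[-2\lambda,2\lambda]$.

By \eqref{G}, the symmetric part of $\nabla G$ is $-y_2\nabla^2\mathcal L/(2\pi)$. Moreover $\nabla^2\mathcal L=2\sum_n\nabla^2\log|y+2\pi ne_1|$, by the partial fraction expansion of $\sin^{-2}$. Thus
\[
D(x)=\frac1\pi\int_{\RR^2}y_2\,\nabla^2\log|y|\;\big(\one_\Omega(x+y)-\one_{\{y_2<0\}}\big)\,dy .
\]
For $x\in\Gamma$ and $r/2\le|y|<r$, the integrand vanishes unless $|y_2|\le\omega(r)$. This annulus contributes at most $C\omega(r)^2/r$, and \eqref{strain} follows. For \eqref{straingraph}, insert $\nabla^2\log|y|=y_1^{-2}\big(Z+O(|y_2/y_1|)\big)$ and integrate in $y_2$.
\end{proof}

\section{The linear operator}\label{s:linear}

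We let $\Lambda^{-1}$ annihilate constants. For $\phi$ with $\hat\phi\in C_c^\infty(\RR\setminus\{0\})$, put $\phi^\tau=e^{-\tau\Lambda^{-1}}\phi$. Then $(\phi_\lambda)^\tau=(\phi^{\tau/\lambda})_\lambda$. Since $\hat\varphi$ is supported in $\{1/2\le|\xi|\le2\}$,
\begin{equation}\label{kernel}
\text{every Schwartz seminorm of $\varphi^\tau$ and of $\Lambda\varphi^\tau$ is $O(e^{-\tau/4})$ for $\tau\ge0$.}
\end{equation}
The column mass satisfies the linearized equation up to small errors, whether or not $\Gamma$ is a graph.

\begin{lem}\label{column}
We have
\begin{equation}\label{meq}
\partial_tm+\Lambda^{-1}m=-\partial_1\int\sigma u_1\,dx_2+\Lambda\mathcal R,
\end{equation}
with $\norm{\mathcal R}_\infty\le H^3$ and, for a graph, $\norm{\mathcal R}_2\le H^2\norm h_2$. If $x(\tau)\in\Gamma(\tau)$ is a trajectory and $t_0\le t$, then
\begin{multline}\label{duhamel}
\Big|\int m(x_1(t)+y,t)\phi(y)\,dy-\int m(x_1(t_0)+y,t_0)\phi^{t-t_0}(y)\,dy\Big|\\
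\le C\int_{t_0}^t\Big(H\norm{\nabla u}_\infty\int(|y|+H)|\partial_y\phi^{t-\tau}|\,dy+H^3\norm{\Lambda\phi^{t-\tau}}_1\Big)d\tau .
\end{multline}
\end{lem}

\begin{proof}
The transport equation gives $\sigma_t+\nabla\cdot(u\sigma)=u_2\,\delta_{\{x_2=0\}}$. By \eqref{G},
\[
u_2(\cdot,0)=-\int\Lambda^{-1}(1+|y|\Lambda)e^{-|y|\Lambda}\sigma(\cdot,y)\,dy .
\]
Since $1-(1+r)e^{-r}=r^2\int_0^1\theta e^{-\theta r}d\theta$, we obtain \eqref{meq} with
\[
\mathcal R=\int_{-H}^H y^2\int_0^1\theta\,e^{-\theta|y|\Lambda}\sigma(\cdot,y)\,d\theta\,dy .
\]
The Poisson semigroup contracts every $L^p$, and for a graph $|y|\,\norm{\sigma(\cdot,y)}_2\le\norm h_2$. This gives the bounds on $\mathcal R$.

Now differentiate $\int m(x_1(\tau)+y,\tau)\phi^{t-\tau}(y)dy$ in $\tau$. The terms with $\Lambda^{-1}$ cancel, and the motion of $x_1(\tau)$ replaces $u_1$ by $u_1-u_1(x(\tau))$. On the support of $\sigma$ this difference is at most $\norm{\nabla u}_\infty(|y|+2H)$.
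\end{proof}

\section{Global stability of curves in the RT stable case}\label{s:curves}

\emph{In the rest of the paper the initial time is $t=1$.} Thus $\Gamma(1)=\Gamma_0$ and $X_1$ is the identity.

We exclude the trivial case of a flat $\Gamma_0$. Following the idea of Tao's frequency envelopes \cite{Tao}, we replace the initial flatness $\beta_0$ by
\[
a(t)=\sup_{r>0}\beta_0(r)\min\{rt,(rt)^{-1}\}^{1/8}.
\]
Then $\beta_0(r)\le a(1/r)$, $\sup a=[\Gamma_0]_\infty$, and
\begin{equation}\label{env}
a(t')\le a(t)\max\{t/t',t'/t\}^{1/8},\qquad\int_0^\infty a(t)^2\frac{dt}t\le C[\Gamma_0]^2 .
\end{equation}
The last bound follows from $\beta_0(r)^2\le C\int_r^{2r}\beta_0^2\,dr'/r'$ and Fubini's theorem.

\begin{prop}[Decay under bounded deformation]\label{main}
For each $M\ge1$ there are $\eps(M),C(M)>0$ with the following property. Suppose that $[\Gamma_0]_\infty\le\eps$ and that $|\nabla X_t|\le M$ on $\Gamma_0$ for $1\le t\le T$. Then, for these times and all $r>0$,
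\begin{gather}
H(t)+\norm{\nabla u(t)}_\infty\le C\frac{a(t)}t,\qquad\omega(r,t)\le C\frac{a(t)}t\min\{1,rt\}^{3/4},\label{P1}\\
\max_{\Gamma(t)}|D|\le C\frac{a(t)^2}t,\qquad[\Gamma(t)]^2+t^2H(t)^2\le C\int_t^\infty a(\tau)^2\frac{d\tau}\tau .\label{P2}
\end{gather}
Moreover, if $x\in\Gamma_0$ and $Ca(t)(t|y-x|)^{3/4}\le1$, then
\begin{equation}\label{P3}
|X_t(y)-X_t(x)-\nabla X_t(x)(y-x)|\le Ca(t)t^{3/4}|y-x|^{7/4}.
\end{equation}
\end{prop}

\begin{proof}
We run a continuity argument on the inequality
\begin{equation}\label{boot}
tH(t)+t\norm{\nabla u(t)}_\infty+t^{1/4}|\nabla u(t)|_{3/4}\le Ka(t).
\end{equation}
The constants $C,c$ below depend only on $M$. The number $K\ge2$ will be large in terms of $M$, and then $\eps$ will be small in terms of $K$ and $M$.

Both sides of \eqref{boot} are continuous in $t$. Lemma \ref{geo}(a),(c) and \eqref{high} show that the left side is at most $Ca(1)$ at $t=1$. So it suffices to assume \eqref{boot} on $[1,t]$ and to prove it at time $t$ with $K/2$ in place of $K$.

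\textbf{Step 1: Small scales.} Fix $x\in\Gamma_0$ and $y\neq x$. Put $A_\tau=\nabla X_\tau(x)$ and $\xi(\tau)=A_\tau^{-1}(X_\tau(y)-X_\tau(x))$. Since $A_\tau'=\nabla u(X_\tau(x))A_\tau$, the linear terms cancel in $\xi'$. We find
\[
|\xi'|\le C|\nabla u|_{3/4}|\xi|^{7/4},\qquad\int_1^t|\nabla u|_{3/4}\,d\tau\le2Ka(t)t^{3/4}.
\]
Let $\theta=Ka(t)(rt)^{3/4}$. The oscillation of $|\xi|^{-3/4}$ on $[1,t]$ is at most $C\theta r^{-3/4}$. Suppose that $\theta\le c$, and that either $|y-x|\le r$ or $|X_t(y)-X_t(x)|\le r$. Then $|\xi|\le Cr$ on $[1,t]$, and so
\begin{equation}\label{taylor}
|X_t(y)-X_t(x)-A_t(y-x)|\le C\theta r .
\end{equation}
In particular $X_t^{-1}(B_r(X_t(x)))\subset B_{Cr}(x)$. In the latter ball $\Gamma_0$ is $(n,\beta_0(Cr))$-flat for some $n$. By \eqref{taylor}, $\Gamma(t)$ is then flat in $B_r(X_t(x))$ with normal parallel to $A_t^{-T}n$, and
\begin{equation}\label{beta}
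\beta(r,t)\le Ca(1/r)+CKa(t)(rt)^{3/4}.
\end{equation}
This also holds if $\theta>c$, because $\beta\le1$. Lemma \ref{geo}(a) with $R=1/t$, together with $\omega\le2H$, now gives
\begin{equation}\label{tilt}
\omega(r,t)\le CK\frac{a(t)}t\min\{1,rt\}^{7/8}.
\end{equation}

\textbf{Step 2: Averages of the column mass.} Let $\phi$ be an even Schwartz function, $1\le\tau\le t$, $x\in\Gamma(\tau)$ and $100\lambda H(\tau)\le1$. Symmetrize in $y$, and use Lemma \ref{geo}(b) with $r=\lambda^{-1}+2|y|$ and \eqref{beta} at time $\tau$. The result is
\begin{multline}\label{average}
\Big|\int m(x_1+y,\tau)\phi_\lambda(y)\,dy-x_2\int\phi\Big|\\
\le\frac C\lambda\Big(a(\lambda)+Ka(\tau)\Big(\frac\tau\lambda\Big)^{3/4}\Big)\int(1+y^2)|\phi|\,dy .
\end{multline}
At $\tau=1$ the term containing $K$ can be omitted.

\textbf{Step 3: Large scales.} Let $N=K^2$, $t_0=\max\{1,t/N\}$ and $\lambda\le Nt$. For small $\eps$ we have $100\lambda H\le1$ on $[t_0,t]$. Apply \eqref{duhamel} to $\varphi_\lambda$. By \eqref{kernel}, its right side is at most
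\[
C\lambda\max_{t_0\le\tau\le t}\Big(\frac{Ka(\tau)}\tau\Big)^2\le CK^2N^3\eps\,\frac{\lambda a(t)}{t^2}\le\frac{\lambda a(t)}{t^2}.
\]
For the term at time $t_0$ we use \eqref{average}, \eqref{kernel} and $t-t_0\ge t/2-1$. The test function is even and has zero integral, so this term is at most
\[
\frac C\lambda e^{-t/(8\lambda)}\Big(a(\lambda)+KN^{-5/8}a(t)\Big(\frac t\lambda\Big)^{3/4}\Big)\le C\frac{\lambda a(t)}{t^2}.
\]
Here we used \eqref{env} and $KN^{-5/8}\le1$. Every vertical line meets $\Gamma(t)$, so we have bounded $\norm{P_\lambda m(t)}_\infty$. Summing over frequencies,
\begin{equation}\label{damped}
\norm{\chi_\lambda*m(t)}_\infty\le C\lambda a(t)t^{-2}\qquad\text{for }\lambda\le Nt,
\end{equation}
with $C$ independent of $K$.

\textbf{Step 4: Closing the estimate.} Choose $\lambda\in[K^{1/2}t,2K^{1/2}t)$. Compare \eqref{damped} with \eqref{average} for $\phi=\chi$ and $\tau=t$. This gives $H(t)\le CK^{1/2}a(t)/t$. Next take the geometric mean of \eqref{tilt} and $\omega\le2H$, with weights $6/7$ and $1/7$:
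\[
\omega(r,t)\le CK^{13/14}\frac{a(t)}t\min\{1,rt\}^{3/4}.
\]
Through \eqref{high}, this controls $|\nabla u|_{3/4}$ and $\sum_{\lambda>t}\norm{\nabla u^\lambda}_\infty$. For $\lambda\le t$, \eqref{low} and \eqref{damped} give $\norm{\nabla u^\lambda}_\infty\le C\lambda a(t)t^{-2}$, provided $K^2\eps\le1$. Hence the left side of \eqref{boot} is at most $CK^{13/14}a(t)$, which is less than $Ka(t)/2$ for large $K$.

This proves \eqref{P1}, and \eqref{P3} is \eqref{taylor}. The bound on $D$ follows from \eqref{strain} and \eqref{P1}. For the bound on $[\Gamma(t)]$, use \eqref{beta} when $r\le1/t$ and $\beta\le2H/r$ when $r>1/t$. Finally, $a(t)^2\le C\int_t^\infty a^2\,d\tau/\tau$ by \eqref{env}.
\end{proof}

For $x\in\Gamma_0$ define the accumulated strain $\Sigma(t)=\int_1^t|D(X_\tau(x),\tau)|\,d\tau$. Since $\frac d{dt}|A_tv|^2=2A_tv\cdot DA_tv$, we have
\begin{equation}\label{Sigma}
|A_t|=|A_t^{-1}|\le e^{\Sigma(t)}.
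\end{equation}

\subsection{The case of a graph}

Let $\Gamma_0$ be the graph of $h_0$, with $\norm{h_0'}_\infty\le1$. By Lemma \ref{geo}(d) and \eqref{kernel},
\begin{equation}\label{blocks}
\norm{P_\lambda e^{-\tau\Lambda^{-1}}h_0}_\infty\le Ce^{-\tau/(4\lambda)}a(\lambda)/\lambda .
\end{equation}
Fix a label $\alpha$. Write $x(t)=X_t(\alpha,h_0(\alpha))$ and $A_t=\nabla X_t(\alpha,h_0(\alpha))$. Define the mean slope at scale $1/t$, its stretching factor, and the rescaled initial profile by
\begin{gather*}
p_t=2t^2\int_0^{1/t}\big(h_0(\alpha+y)-h_0(\alpha)\big)dy,\qquad J(t)=|A_t(1,p_t)|,\\
V_t(w)=\frac t{a(t)}\Big(h_0\Big(\alpha+\frac wt\Big)-h_0(\alpha)-p_t\frac wt\Big).
\end{gather*}
Then $|p_t|\le\norm{h_0'}_\infty$ and $V_t(0)=\int_0^1V_t=0$.

Split $h_0$ into the frequencies $\lambda\le t$ and $\lambda>t$. By \eqref{blocks}, $V_t$ is the sum of a function with bounded second derivative and a function bounded in $C^{3/4}(\RR)$. With the two normalizations, this gives
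\begin{equation}\label{V}
|V_t(w)|\le C(1+w^2),\qquad\norm{V_t}_{C^{3/4}([-R,R])}\le C(R).
\end{equation}

Under the hypotheses of Proposition \ref{main}, and after decreasing $\eps(M)$, we claim that
\begin{equation}\label{level}
|A_t(1,p_t)-J(t)e_1|+t|\partial_tp_t|+t|J'(t)|\le Ca(t).
\end{equation}
Indeed, $t\partial_tp_t=-2a(t)V_t(1)$ and $|J'|\le C(|D|+|\partial_tp_t|)$. The chord between the labels $\alpha$ and $\alpha+1/t$ is initially $t^{-1}(1,p_t+a(t)V_t(1))$. At time $t$ its vertical component is at most $2H(t)$. So \eqref{P3} gives $|e_2\cdot A_t(1,p_t)|\le Ca(t)$. Since $J\ge1/M$, the first component of $A_t(1,p_t)$ never vanishes. It is positive at $t=1$, and \eqref{level} follows.

In words, the direction of $\Gamma_0$ at scale $1/t$ has become horizontal at time $t$. The interface is therefore a graph as long as the images of any two initial directions form an acute angle.

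\begin{lem}\label{graph}
Let $\delta>0$ and $\norm{h_0'}_\infty\le\kappa$. Suppose that
\begin{equation}\label{acute}
e^{-4\Sigma(t)}\ge\kappa^2+\delta\qquad\text{for all labels and all }1\le t\le T .
\end{equation}
If $[\Gamma_0]_\infty\le\eps(\delta)$, then on $[1,T]$ Proposition \ref{main} applies with $M=\delta^{-1/4}$, and $\Gamma(t)$ is a graph. With $C=C(\delta)$, we have $1/C\le\partial_\alpha x_1\le C$ almost everywhere, and
\begin{equation}\label{modulus}
\norm{h_x(t)}_\infty\le C\norm{h_0'}_\infty,\qquad|h(x+y,t)-h(x,t)|\le C\frac{a(t)}t\min\{1,t|y|\}^{3/4}.
\end{equation}
\end{lem}

\begin{proof}
The value of $M$ comes from \eqref{Sigma}. Write $|A_te_2|^2=\ell$ and $A_te_1\cdot A_te_2=-\ell\zeta$. Since $\det A_t=1$, we have $|A_te_1|^2=\ell^{-1}+\ell\zeta^2$. Also $\ell^{-2}\ge e^{-4\Sigma}$. So, for $|p|,|q|\le\kappa$,
\[
A_t(1,p)\cdot A_t(1,q)=\ell^{-1}+\ell(p-\zeta)(q-\zeta)\ge\ell(\ell^{-2}-\kappa^2)\ge\delta M^{-2}.
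\]
Take $p=p_t$ and $q=h_0'(\alpha)$. By \eqref{level}, $\partial_\alpha x_1=e_1\cdot A_t(1,q)\ge1/C$ for small $\eps$. Moreover $|\partial_\alpha x_2|\le Ca(t)+M|q-p_t|\le C\norm{h_0'}_\infty$. This proves the slope bound, and the last estimate then follows from \eqref{P1}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Take $M=2$. As long as $|\nabla X_t|\le2$ on $\Gamma_0$, \eqref{P2} and \eqref{env} give $\Sigma\le C[\Gamma_0]^2$. By \eqref{Sigma}, $|\nabla X_t|\le1+C[\Gamma_0]^2<2$ if $\eps_0$ is small. So this bound holds for all time, and \eqref{relax} follows from \eqref{P2}. The statement about graphs is Lemma \ref{graph} with $\delta=(1-\kappa^2)/2$. \qed

\section{The threshold for turning in the RT stable case}\label{s:threshold}

\subsection{The accumulated compression}

By \eqref{straingraph}, the compression that the linear evolution would produce at the label $\alpha$ is
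\[
Q_\tau(\alpha)=\int_0^\tau\EE_0(\tau')\,d\tau',\qquad\EE_0(\tau)=\EE[e^{-\tau\Lambda^{-1}}h_0](\alpha).
\]
The constant $c_*$ comes from an inequality of Hilbert type.

\begin{lem}\label{hilbert}
We have $4Q_\infty(\alpha)\le c_*\norm{h_0}_{\dot H^{3/2}}^2$. For each $\mu>0$ there are even trigonometric polynomials $f_n$ of zero mean, with $\norm{f_n}_{\dot H^{3/2}}=\mu$ and $\norm{f_n'}_\infty\to0$, for which $4Q_\infty(0)\to c_*\mu^2$.
\end{lem}

\begin{proof}
Write $h_0=\sum h_ke^{ikx}$, so that $\norm{h_0}_{\dot H^{3/2}}^2=4\pi\sum_{k\ge1}k^3|h_k|^2$. We have
\[
\frac1{2\pi}\int_\RR\frac{(e^{iky}-1)(e^{-ily}-1)}{y^2}\,dy=\frac{|k|+|l|-|k-l|}2,
\]
and therefore
\[
Q_\infty(\alpha)=2\sum_{k,l\ge1}\frac{kl\min\{k,l\}}{k+l}\,h_k\overline{h_l}\,e^{i(k-l)\alpha}.
\]
Now use $2|h_kh_l|\le|h_k|^2k^2/l^2+|h_l|^2l^2/k^2$ and, by monotonicity in $l$,
\[
\sum_{l\ge1}\frac{\min\{k,l\}}{l(k+l)}\le\int_0^\infty\frac{\min\{k,l\}}{l(k+l)}\,dl=2\log2 .
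\]
This gives $Q_\infty\le4\log2\sum_{k\ge1}k^3|h_k|^2$, which is the inequality.

Let $f_n=\gamma_n\sum_{k=1}^nk^{-2}\cos kx$, where $\pi\gamma_n^2\sum_{k\le n}1/k=\mu^2$. The partial sums of $\sum k^{-1}\sin kx$ are uniformly bounded, so $\norm{f_n'}_\infty\le C\gamma_n\to0$. Since $\sum_{l\le k}(k+l)^{-1}=\log2+O(1/k)$,
\[
Q_\infty(0)=\frac{\gamma_n^2}2\sum_{k,l\le n}\frac{\min\{k,l\}}{kl(k+l)}=\gamma_n^2\big(\log2\,\log n+O(1)\big)\longrightarrow\frac{\log 2}{\pi}\mu^2 .\qedhere
\]
\end{proof}

In the true evolution, the earlier compression has multiplied the slopes of the remaining waves by $J^{-2}$. Their effect is then multiplied by $J^{-4}$, as we now prove.

\begin{prop}[Asymptotic formula for the strain]\label{formula}
Given $\delta,R,\eta>0$, there is $\eps>0$ with the following property. Assume the hypotheses of Lemma \ref{graph}, together with $[\Gamma_0]\le R$ and $[\Gamma_0]_\infty\le\eps$. Then, for each label, the function $\QQ(t)=Q_{tJ(t)}(\alpha)$ is nondecreasing and
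\begin{equation}\label{asym}
\QQ(1)+\int_1^T\big|D(x(t),t)-J(t)^{-4}\QQ'(t)Z\big|\,dt\le\eta .
\end{equation}
\end{prop}

\begin{proof}
Constants may depend on $\delta$.

\textbf{Step 1: Reduction.} Summing \eqref{blocks} we find, with $\bar\tau=1+\tau$,
\begin{equation}\label{lin}
\norm{e^{-\tau\Lambda^{-1}}h_0}_\infty+\bar\tau^{-3/4}|e^{-\tau\Lambda^{-1}}h_0|_{3/4}\le Ca(\bar\tau)/\bar\tau .
\end{equation}
So $\EE_0(\tau)\le Ca(\bar\tau)^2/\bar\tau$ and $\QQ(1)\le C\eps^2$. By \eqref{level}, $\QQ'=(J+tJ')\EE_0(tJ)$ is nonnegative, and
\[
J^{-4}\QQ'=J^{-3}\EE_0(tJ)+O(a(t)^3/t).
\]
By \eqref{straingraph} and \eqref{modulus}, $D(x(t),t)=\EE[h(t)](x_1(t))Z+O(a(t)^3/t)$.

We claim that for each $\eta'>0$ there are $\eps',t_*>0$ such that $[\Gamma_0]_\infty\le\eps'$ implies
\begin{equation}\label{claim}
\big|\EE[h(t)](x_1(t))-J(t)^{-3}\EE_0(tJ(t))\big|\le\eta'\frac{a(t)^2}t\qquad\text{for }t_*\le t\le T .
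\end{equation}
Given the claim, the left side of \eqref{asym} is at most $C(\eta'+\eps)R^2+C\eps^2(1+\log t_*)$. We conclude by choosing first $\eta'$ and then $\eps$.

\textbf{Step 2: Rescaling.} If the claim is false, then \eqref{claim} fails along a sequence of solutions, labels and times with $[\Gamma_0]_\infty\to0$ and $t\to\infty$. We omit the index, and write $o(1)$ for terms that vanish along the sequence. Put $J=J(t)$ and
\[
f_\tau(y)=\frac t{a(t)}\,h\Big(x_1(\tau)+\frac yt,\tau\Big),\qquad
\tilde f(y)=\frac t{a(t)J}\,\big(e^{-tJ\Lambda^{-1}}h_0\big)\Big(\alpha+\frac y{tJ}\Big).
\]
The failure of \eqref{claim} reads $|\EE[f_t](0)-\EE[\tilde f](0)|>\eta'$. By \eqref{P1}, \eqref{modulus} and \eqref{lin}, the functions $f_t$ and $\tilde f$ are bounded in $C^{3/4}(\RR)$. Along a subsequence they converge locally uniformly. By dominated convergence, the values $\EE[\,\cdot\,](0)$ converge to those of the limits.

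It is therefore enough to prove that
\begin{equation}\label{weak}
\int(f_t-\tilde f)\phi\,dy\to0\qquad\text{whenever }\hat\phi\in C_c^\infty(\RR\setminus\{0\}).
\end{equation}
Indeed, the two limits then differ by a bounded function with spectrum in $\{0\}$, that is, by a constant. Since $\EE$ ignores constants, this is a contradiction.

\textbf{Step 3: Proof of \eqref{weak}.} Fix $N\ge2$ and let $t_0=t/N$. Apply \eqref{duhamel} to $t\phi(t\,\cdot)$ and use \eqref{P1}. We get
\begin{equation}\label{back}
\int f_t\,\phi\,dy=\int f_{t_0}\,\phi^{1-1/N}dy+O_{N,\phi}(a(t)).
\end{equation}
Let $w$ range over a bounded set, and let $x^w$ be the position at time $t_0$ of the label $\alpha+w/t$. By \eqref{P3} and \eqref{env},
\[
t\,(x^w-x(t_0))=wA_{t_0}(1,p_t)+a(t)V_t(w)A_{t_0}e_2+O\big(a(t)N^{-5/8}|w|^{7/4}\big),
\]
with a constant independent of $N$ and of the bounded set.

By \eqref{level}, $A_{t_0}(1,p_t)=Je_1+O_N(a(t))$. Since $\det A_{t_0}=1$, it follows that $e_2\cdot A_{t_0}e_2=1/J+o(1)$. The first component of the displayed vector is thus $y=Jw+o(1)$, and its second component is $a(t)(f_{t_0}(y)-f_{t_0}(0))$. Using the equicontinuity in \eqref{V}, we obtain
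\[
f_{t_0}(y)=\ell(y)+J^{-1}V_t(y/J)+O(N^{-5/8}|y|^{7/4})+o(1)
\]
locally uniformly in $y$. Here $\ell$ is affine, with coefficients $O_N(1)$.

The functions $f_{t_0}$, $\ell$ and $V_t(y/J)$ are all $O_N(1+y^2)$. So we may integrate this expansion against $\phi^{1-1/N}$, which annihilates $\ell$. Also, $\phi^{1-1/N}-\phi^1=O(1/N)$ in the Schwartz class. With \eqref{V} and \eqref{back} this gives
\[
\int f_t\,\phi\,dy=\int J^{-1}V_t(y/J)\,\phi^1(y)\,dy+O_\phi(N^{-5/8})+o(1).
\]
The last integral equals $\int\tilde f\phi\,dy$, by the definition of $V_t$ and the scaling of $\Lambda^{-1}$. Since $N$ is arbitrary, \eqref{weak} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(i)}

Let $3\delta=1-\kappa^2-c_*\mu^2$. Choose $\eps$ from Proposition \ref{formula}, with $R=C\mu$ and $\eta=\delta/4$. Suppose that \eqref{acute} holds on $[1,T]$. By \eqref{Sigma} we have $J\ge e^{-\Sigma}$, and so
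\[
\frac d{dt}e^{-4\Sigma}=-4e^{-4\Sigma}|D|\ge-4\QQ'-4\,|D-J^{-4}\QQ'Z| .
\]
Integrate and use Lemma \ref{hilbert}:
\[
e^{-4\Sigma(t)}\ge1-c_*\mu^2-4\eta=\kappa^2+2\delta\qquad\text{for }1\le t\le T .
\]
This improves \eqref{acute}, which therefore holds for all time. The conclusions follow from Lemma \ref{graph} and \eqref{P2}. \qed

\subsection{Proof of Theorem \ref{T2}(ii)}

We superpose two profiles. The first produces a strong compression at the origin. The second lives at much smaller scales. It is steepened by the first, and then tips over as it relaxes.

The hypothesis allows us to choose $\mu'\in(0,\mu)$ and $b',b$ such that $c_*\mu'^2<1$ and
\[
(1-c_*\mu'^2)^{1/2}<b'<b<\min\{\kappa,1\}.
\]

\textbf{Step 1: Compression.} Take $f_n$ from Lemma \ref{hilbert}, with norm $\mu'$. For large $n$ the proof of part (i) applies to $f_n$, with $\delta$ independent of $n$. So $|\nabla X_t|\le M_0:=\delta^{-1/4}$ on the initial graph, for all time.

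By uniqueness, the flow commutes with the reflection $x_1\mapsto-x_1$. At the label $\alpha=0$ we therefore have $A_t=\diag(j,1/j)$, with $j'=D_{11}j$. Since $|p_t|\le\norm{f_n'}_\infty$, we have $J=j+o(1)$ as $n\to\infty$. Integrating $(j^4)'=4j^4D_{11}$ and using Proposition \ref{formula}, we get
\[
j(t)^4=1-4\QQ(t)+o(1)\qquad\text{uniformly in }t .
\]
Moreover $\QQ(t)\to Q_\infty(0)$ as $t\to\infty$. Hence we can fix $f=f_n$, with $\norm{f'}_\infty$ as small as we wish, such that $j(T)^2\le b'$ for all large $T$.

\textbf{Step 2: The small scale profile.} Fix a smooth $\zeta:\RR\to[-1,1]$ with $\zeta=0$ on $[-1,\infty)$, $\zeta(-2)=1$ and $\zeta=-1$ on $(-\infty,-3]$. Define
\[
g_k(x)=x\,\zeta(k^{-1}\log|x|),\qquad|x|\le\pi .
\]
This is a smooth odd periodic function, and
\[
g_k'(0)=-1,\qquad g_k(e^{-2k})=e^{-2k},\qquad\norm{g_k'}_\infty\le1+C/k .
\]
Extend the even function $g_k'$ radially to the upper half-plane. The trace inequality gives
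\[
\norm{g_k}_{\dot H^{3/2}}^2\le C\int_{e^{-3k}}^{e^{-k}}r\,|g_k''(r)|^2dr\le C/k .
\]
Let $h_0=f+bg_k$, and let $a_f,a_k$ be the envelopes of $f$ and $bg_k$. By Lemma \ref{geo}(d), the envelope of $h_0$ satisfies $a\le C(a_f+a_k)$. Also $\sup a_k^2+\int a_k^2\,dt/t\le C/k$. Hence, if $\norm{f'}_\infty$ was chosen small and $k$ is large, $h_0$ satisfies \eqref{class}, $\norm{h_0'}_\infty\le1$ and $[\Gamma_0]_\infty\le\eps(2M_0)$.

\textbf{Step 3: Turning.} Let $\eta>0$ be small. Fix $T$ such that $j(T)^2\le b'$ and $\int_T^\infty a_f^2\,dt/t\le\eta$. From now on, $X_t$ and $A_t$ refer to the solution with data $h_0$, and $k$ is large. By Lemma \ref{flow}, $|\nabla X_t|\le3M_0/2$ on $\Gamma_0$ for $t\le T$, and at the label $0$
\[
A_T=\diag(j(T),1/j(T))+O(\eta).
\]
For $t\ge T$, as long as $|\nabla X_t|\le2M_0$ on $\Gamma_0$, \eqref{P2} gives $\Sigma(t)-\Sigma(T)\le C\eta$ at every label. Thus $|A_tA_T^{-1}|\le e^{C\eta}$. For small $\eta$, the bound $2M_0$ is never reached, and $A_tA_T^{-1}$ stays within $C\eta$ of a rotation.

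Now take $\alpha=0$ and $t=e^{2k}$. We have $h_0'(0)=-b$. As $k\to\infty$, $a(t)\to0$ and
\[
p_t=t\,(h_0(1/t)-h_0(0))-a(t)V_t(1)\to b .
\]
Consequently
\[
A_t(1,p_t)\cdot A_t(1,h_0'(0))=j(T)^2-\frac{b^2}{j(T)^2}+O(\eta)\le b'-\frac{b^2}{b'}+O(\eta).
\]
For small $\eta$ the right side is a negative constant independent of $k$. By \eqref{level}, it follows that $\partial_\alpha x_1<0$ at $\alpha=0$. Since $x_1$ increases by $2\pi$ over a period, $\alpha\mapsto x_1$ is not injective. So $\Gamma(t)$ is not a graph. \qed

\section{Optimal decay of Sobolev solutions in the RT stable case}\label{s:sobolev}

In this section we prove Theorem \ref{T3}. The conclusions of Proposition \ref{main} and Lemma \ref{graph} hold for all time, and constants may depend on $s,\kappa,\mu$. We write $\delta_wh=h(x)-h(x-w)$.

\subsection{The case $s>3/2$}

\textbf{The equation for the graph.} Subtracting $\one_{\{y_2<h(x)\}}$ from $\one_\Omega$, we have
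\[
u(x,h(x))=-\int_{-\pi}^\pi\int_0^{\delta_wh}G(w,r)\,dr\,dw .
\]
Let $F(w,r)=\int_0^rG_1(w,r')dr'$. Then $u_1=-\int F(w,\delta_wh)\,dw$ on the graph. Since $G$ is divergence free, $G_2(w,r)=G_2(w,0)-\partial_wF(w,r)$. An integration by parts in $w$ gives $u_2=-\Lambda^{-1}h-\int F(w,\delta_wh)h_x(x-w)\,dw$. So the equation $h_t=u_2-u_1h_x$ becomes
\begin{equation}\label{heq}
h_t+\Lambda^{-1}h=\int_{-\pi}^\pi f\,\delta_wh_x\,dw,\qquad f=F(w,\delta_wh)=w\,\Phi(w,q),\quad q=\frac{\delta_wh}w,
\end{equation}
where
\[
\Phi(w,q)=-\frac1{2\pi}\int_0^q\frac{q'\,w\sin w}{\cosh(wq')-\cos w}\,dq' .
\]
The function $\Phi$ is smooth on $[-\pi,\pi]\times\RR$. It vanishes to second order at $q=0$, and it vanishes at $w=\pm\pi$.

\textbf{The energy estimate.} We use two classical inequalities on $\TT$. The first is the Kato--Ponce estimate \cite{KP}: for $s\ge1$,
\[
\norm{\Lambda^s(fg)-f\Lambda^sg}_2\le C\big(\norm{f_x}_\infty\norm g_{H^{s-1}}+\norm f_{H^s}\norm g_\infty\big).
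\]
The second is Moser's estimate $\norm{\Psi(q)}_{H^s}\le C(\Psi,\norm q_\infty)\norm q_\infty\norm q_{H^s}$, for smooth $\Psi$ with $\Psi(0)=\Psi'(0)=0$. It follows from the product and composition rules in \cite[Chapter 13]{Taylor}.

We have $f_x=\Phi_q\,\delta_wh_x$ and $f_w=\Phi+w\Phi_w+\Phi_q\,(h_x(x-w)-q)$. So, for each $w$,
\[
\norm{f_x}_\infty+\norm{f_w}_\infty\le C\norm q_\infty,\qquad\norm f_{H^s}\le C\norm q_\infty\norm h_{H^s},
\]
with constants depending on a bound for $\norm{h_x}_\infty$.

Let $h$ be smooth. Apply $\Lambda^s$ to \eqref{heq} and pair with $v=\Lambda^sh$. For each $w$, the commutator of $\Lambda^s$ and $f$ contributes at most $C\norm q_\infty\norm v_2^2$. The remaining term is
\[
\iint f\,v(x)\big(v_x(x)+\partial_w[v(x-w)]\big)\,dw\,dx=-\iint\Big(\tfrac12f_x\,v(x)^2+f_w\,v(x)v(x-w)\Big)dw\,dx .
\]
We conclude that
\begin{equation}\label{energy}
\Big|\frac12\frac d{dt}\norm h_{\dot H^s}^2+\norm h_{\dot H^{s-1/2}}^2\Big|\le CI(t)\norm h_{\dot H^s}^2,\qquad I(t)=\int_{-\pi}^\pi\frac{\norm{\delta_wh}_\infty}{|w|}\,dw .
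\end{equation}
For $s=0$ there is no commutator, and \eqref{energy} holds for every $C^1$ solution.

The same computation applies to the Galerkin truncations of \eqref{heq} to the modes $1\le|k|\le n$. Recall that $I\le2\pi\norm{h_x}_\infty$ and that $H^s$ embeds compactly in $C^1$. So a subsequence of the truncations converges in $C^1$ to a solution that is bounded in $H^s$, on a time interval that depends only on $\norm{h_0}_{H^s}$. By Lemma \ref{flow} this is our solution, and in the limit
\begin{equation}\label{gronwall}
\norm{h(t)}_{\dot H^s}\le\norm{h_0}_{\dot H^s}\exp\Big(C\int_1^tI\,d\tau\Big).
\end{equation}
Restarting at any time, forwards and backwards, shows that the norm is upper semicontinuous. Together with weak continuity, this gives continuity in $H^s$.

\textbf{The uniform bound.} Let $\nu=\min\{s-3/2,1/8\}$. Since $H^s\subset C^{1,\nu}$, Lemma \ref{geo}(d) gives $a(t)\le C\norm{h_0}_{H^s}t^{-\nu}$. By \eqref{modulus},
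\begin{equation}\label{I}
I(t)\le C\,\frac{a(t)(1+\log t)}t,\qquad\int_1^\infty I\,dt\le C\norm{h_0}_{H^s}.
\end{equation}
So \eqref{gronwall} can be continued for all time, and $\norm{h(t)}_{\dot H^s}\le S:=e^{C\norm{h_0}_{H^s}}\norm{h_0}_{H^s}$.

\textbf{The $L^2$ estimate.} We interpolate between the dissipation and the bounded norm, as in \cite{GT,Park}:
\[
\norm h_{\dot H^{-1/2}}^2\ge S^{-1/s}\norm h_2^{2+1/s}.
\]
By \eqref{energy} with exponent $0$, the function $E=\norm h_2^2\exp(-2C\int_1^tI)$ satisfies $E'\le-2S^{-1/s}E^{1+1/(2s)}$. Hence $E(t)\le S^2(1+(t-1)/s)^{-2s}$, and \eqref{new} follows from \eqref{I}.

\subsection{The case $s=3/2$}

Here we have no bound for $\int I\,dt$. Instead we repeat the scheme of Proposition \ref{main} in $L^2$. Define
\[
a_2(t)=\sup_\lambda\lambda^{3/2}\norm{P_\lambda h_0}_2\min\{t/\lambda,\lambda/t\}^{1/8},\qquad
Y=\sup_{1\le t\le T}\frac{t^{3/2}\norm{h(t)}_2+t^{1/2}\norm{h_x(t)}_2}{a_2(t)} .
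\]
The envelope $a_2$ varies slowly as in \eqref{env}, and $\sum_\lambda a_2(\lambda)^2\le C\norm{h_0}_{H^{3/2}}^2$. The number $Y$ is finite because $h$ is Lipschitz. We will bound it independently of $T$.

\textbf{Small scales.} We use the seminorms
\[
\langle g\rangle_r^2=\frac1r\int_{|w|\le r}\norm{\delta_wg}_2^2\,dw\approx\sum_k\min\{1,r|k|\}^2|\hat g(k)|^2 .
\]
They change by a bounded factor under a bi-Lipschitz change of variable.

Subtracting $\one_{\{y_2<h(x_1)\}}$ in \eqref{LP} gives
\[
|\nabla^ju^\lambda(x)|\le C\lambda^j\int_\RR(1+\lambda|w|)^{-3}|\delta_wh(x_1)|\,dw,\qquad j=1,2 .
\]
Also $\norm{\delta_wh}_2\le C|w|^{3/4}\norm h_2^{1/4}\norm{h_x}_2^{3/4}$. So the trace $U(x,t)=\nabla u(x,h(x,t),t)$ satisfies
\[
\langle U(t)\rangle_r\le C\sum_\lambda\min\{1,r\lambda\}\lambda^{-3/4}\norm h_2^{1/4}\norm{h_x}_2^{3/4}\le CY(r/t)^{3/4}a_2(t).
\]
For two labels $\alpha,\alpha'$, differentiating $A_t(\alpha)^{-1}A_t(\alpha')$ in time gives
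\[
|A_t(\alpha)-A_t(\alpha')|\le C\int_1^t\big|U(x_1(\alpha,\tau),\tau)-U(x_1(\alpha',\tau),\tau)\big|\,d\tau .
\]
The slope $h_x(x_1(\alpha,t),t)$ is the quotient of the two components of $A_t(1,h_0'(\alpha))$. By Lemma \ref{graph}, its denominator is bounded below and $\alpha\mapsto x_1$ is bi-Lipschitz. Hence
\[
\langle h_x(t)\rangle_r\le C\langle h_0'\rangle_r+C\int_1^t\langle U\rangle_r\,d\tau\le Cr^{1/2}a_2(1/r)+CYr^{3/4}t^{1/4}a_2(t).
\]
With $r=1/\lambda$ this becomes
\begin{equation}\label{fine2}
\lambda^{3/2}\norm{P_\lambda h(t)}_2\le Ca_2(\lambda)+CYa_2(t)(t/\lambda)^{1/4}.
\end{equation}
At $t=1$ the last term can be omitted.

\textbf{Large scales.} In \eqref{meq} we have $\int\sigma u_1dx_2=vh+O(\norm{\nabla u}_\infty h^2)$, where now $v=u_1(\cdot,0)$. The operator $h\mapsto P_\lambda\partial_x(vh)-v\,\partial_xP_\lambda h$ has kernel $(\varphi_\lambda)'(x-y)(v(y)-v(x))$. Its norm on $L^2$ is therefore at most $C\norm{\nabla u}_\infty$. An energy estimate gives
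\[
\frac d{dt}\norm{P_\lambda h}_2+\frac1{2\lambda}\norm{P_\lambda h}_2\le C\big(\norm{\nabla u}_\infty(1+\lambda H)+\lambda H^2\big)\norm h_2 .
\]
Let $N\ge2$ and $\lambda\le Nt$. Integrate from $t_0=\max\{1,t/N\}$ to $t$, using \eqref{P1} on this interval and \eqref{fine2} at $t_0$:
\[
\norm{P_\lambda h(t)}_2\le\frac{Ce^{-t/(4\lambda)}}{\lambda^{3/2}}\Big(a_2(\lambda)+YN^{-1/8}a_2(t)\Big(\frac t\lambda\Big)^{1/4}\Big)+C_N\eps Ya_2(t)\frac\lambda{t^{5/2}} .
\]

\textbf{Conclusion.} Multiply by $t^{3/2}+t^{1/2}\lambda$ and sum over $\lambda\le Nt$. For $\lambda>Nt$ use \eqref{fine2} instead. We obtain
\[
Y\le C+(CN^{-1/8}+C_N\eps)Y .
\]
Choosing $N$ large and then $\eps$ small gives $Y\le C$. This is the $L^2$ bound in \eqref{new}. By \eqref{fine2},
\[
\norm{h(t)}_{H^{3/2}}^2\le Ct^3\norm{h(t)}_2^2+C\sum_{\lambda>t}\lambda^3\norm{P_\lambda h(t)}_2^2\le C\sum_{\lambda>t}a_2(\lambda)^2\le C\norm{h_0}_{H^{3/2}}^2 .
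\]
The high frequency tails in \eqref{fine2} are small locally uniformly in time. Hence $h$ is continuous with values in $H^{3/2}$.

\subsection{Optimality of the rate}

Let $h_0$ be a nonzero multiple of $\cos kx$, so small that Theorem \ref{T2}(i) applies with $\kappa=\mu=1/2$, and that $\norm{h_0}_{H^2}\le1$. By uniqueness $h(t)$ has period $2\pi/k$, so $\norm h_{\dot H^{-1/2}}^2\le\norm h_2^2/k$. Use \eqref{energy} with exponent $0$, and \eqref{I} with exponent $2$. They give
\[
\norm{h(t)}_2\ge c\,e^{-(t-1)/k}\norm{h_0}_2
\]
with an absolute constant $c$. After an elapsed time $k$, the right side is at least $c(s)k^{-s}\norm{h_0}_{H^s}$. This completes the proof of Theorem \ref{T3}. \qed

\end{document}
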